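\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introLee}{Theorem \ref{thm:lee}}
\newtheorem*{introPD}{Theorem \ref{thm:PD}}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{A Short Proof of Invariance for Unoriented Khovanov Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldridge, Kauffman and McCarty showed that a regraded form of integral Khovanov homology is an invariant of unoriented virtual links. We give a short, self-contained proof. The chain complex is built from the unoriented diagram with no auxiliary choices. One identity in a Clifford algebra shows that the differential squares to zero, with no enumeration of faces, and the Reidemeister moves follow by cancellation. The same argument covers unoriented Lee homology.
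\end{abstract}

\maketitle

\section{Introduction}

An orientation enters the Khovanov homology of a virtual link in two places. It fixes the gradings, as it does for classical links, and it fixes the signs in Manturov's differential \cite{Man,DKK}. Baldridge, Kauffman and McCarty \cite{BKM} removed it from the gradings. Suppose a diagram $D$ has $s_+$ positive and $s_-$ negative self-crossings, and $m$ classical crossings between different components. None of these numbers depends on an orientation. If $C(D)$ is the bracket complex, that is, the unshifted Khovanov complex, then the \emph{unoriented Khovanov homology} $\widetilde{Kh}(D)$ is the homology of
\begin{equation}\label{eq:shift}
C(D)[-s_--\tfrac12m]\{s_+-2s_--\tfrac12m\}.
\end{equation}
Square brackets raise the homological degree and braces raise the $q$-degree. The complex $C(D)$ in \cite{BKM} is computed from a PD notation for $D$, a numbering of the edges which in particular orients the link. We reprove the main theorem of that paper.

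\begin{introMain}
The bigraded group $\widetilde{Kh}(D)$ depends, up to isomorphism, only on the unoriented virtual link represented by $D$.
\end{introMain}

We work with the algebra $\Z[t][x]/(x^2-t)$ of \cite{KhoF}. It gives Khovanov's theory at $t=0$ and Lee's at $t=1$, so the companion result of \cite{BKM} needs no further argument.

\begin{introLee}
Unoriented Lee homology, with its filtration, is an invariant of unoriented virtual links.
\end{introLee}

Question 1 of \cite{BKM} asks whether the orientation can be removed from the differential as well. The complex $\CC(D)$ used in our proof does this.

\begin{introPD}
The complex $\CC(D)$ is determined by the unoriented diagram $D$ with no choices. For every PD notation of $D$, its specializations at $t=0$ and $t=1$ are isomorphic to the bracket complex and the Lee bracket complex of \cite{BKM}.
\end{introPD}

The proof in \cite[\S\S5--6]{BKM} starts from the oriented theory of \cite{Man,DKK}. It compares the choices made by different PD notations using a result of Kamada on cut systems, a result of Lipshitz and Sarkar on signs, and an analysis of \cite{DKK}. The main work in the oriented theory is to show that $\partial^2=0$. Manturov reduces this to a list of six two-crossing configurations. Tubbenhauer \cite{Tub} builds a theory from decorated cobordisms and also reduces to a list of faces. Nikonov \cite{Nik2} has recently shown that these two homologies agree.

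We use none of these results. Our proof rests on the observation that, in Lee's basis, each nonzero edge map is left multiplication by a vector in a Clifford algebra. Different crossings give orthogonal vectors, and orthogonal vectors anticommute. The Reidemeister moves then need only one comparison of signs, and no argument depends on how the strands are connected outside the move.

Several ingredients are borrowed. The anticommuting circles, and the rule that $x$ changes sign when a circle is reversed, are Manturov's. Lemma~\ref{lem:mark} is a form of the sign computation in Lemmas 1 and 2 of the arXiv version of \cite{Man}. Local choices at the crossings, in place of an orientation, occur in \cite{Tub} and \cite[\S4.3]{Nik1}, and our markings resemble the arrows of \cite{ORS}. The idempotents are Lee's \cite{Lee}, and they were applied to virtual Lee homology in \cite{DKK,Tub}. The Clifford vectors are, up to scale, the usual lifts of transpositions to Schur's double cover of the symmetric group \cite{Schur}. The cancellations in Section~\ref{sec:inv} follow Khovanov \cite{Kho} and Bar-Natan \cite{BN}. As far as we know, the proof of Lemma~\ref{lem:face} and the choice-free Definition~\ref{def:complex} are new.

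\section{Bracket Homology of Virtual Links}\label{sec:bracket}

Let $D$ be an unoriented virtual link diagram \cite{Kau}. From now on ``crossing'' means classical crossing. An \emph{edge} runs from one crossing to the next, ignoring virtual crossings, and a component without crossings counts as one edge. A \emph{dart} $h$ is an edge with a direction, and $\bar h$ is its reverse. Four darts point into each crossing. If $a$ is one of them, $a^*$ denotes the one opposite to it. Each smoothing of the crossing consists of two \emph{arcs}, and in both smoothings $a$ and $a^*$ lead into different arcs.

\subsection{The Edge Maps}

A \emph{state} $S$ is a choice of the $A$- or $B$-smoothing at every crossing. It is a union of circles.

\medskip
\noindent\textbf{The module of a state:} Take one variable $x_h$ for each dart, and put
$$R=\Z[t][x_h]\big/(x_h+x_{\bar h},\ x_h^2-t).$$
Let $R_S$ be the quotient of $R$ in which $x_h=x_k$ whenever $h$ and $k$ run in the same direction along the same circle of $S$. It is a tensor product of copies of $\Z[t][x]/(x^2-t)$, one for each circle, where reversing the circle negates $x$. Give the circles $c_1,\dots,c_n$ of $S$ anticommuting symbols $\theta_{c_i}$, which commute with $R_S$, and set
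$$\CC(S)=R_S\,\theta_{c_1}\cdots\theta_{c_n}.$$
This is the top exterior power of the free $R_S$-module on the circles, so it needs no ordering of them. We write $\theta_h$ for the symbol of the circle through $h$. The $q$-degrees of $\theta_c$, $x_h$ and $t$ are $1$, $-2$ and $-4$. A state with $r$ $B$-smoothings is shifted by $[r]\{r\}$.

\medskip
\noindent\textbf{The map of a crossing:} Let $S'$ be obtained from $S$ by changing one crossing from $A$ to $B$, and let $a$ be a dart into that crossing. Define $\partial_a\colon\CC(S)\to\CC(S')$ by
\begin{equation}\label{eq:edge}
\begin{aligned}
f\,\theta_a\theta_{a^*}\,\omega&\longmapsto f\,\theta_a\,\omega
 &&\text{if two circles merge,}\\
f\,\theta_a\,\omega&\longmapsto (x_a+x_{a^*})f\,\theta_a\theta_{a^*}\,\omega
 &&\text{if a circle splits,}
\end{aligned}
\end{equation}
and by $\partial_a=0$ if one circle becomes one circle. Here $f\in R$, and $\omega$ is a product of the symbols of the other circles.

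To see that these maps are well defined, take the state with two circles at the crossing and orient them by $a$ and $a^*$. Resmoothing joins them into one coherently oriented circle. So the ring of the one-circle state is the ring of the two-circle state modulo $x_a-x_{a^*}$, and $(x_a+x_{a^*})(x_a-x_{a^*})=0$. The map $\partial_a$ is $R$-linear and preserves the $q$-degree.

\begin{lem}\label{lem:mark}
We have $\partial_{a^*}=-\partial_a$. If $a$ and $b$ lead into the same arc of the $A$-smoothing, then $\partial_b=\partial_a$.
\end{lem}

\begin{proof}
The first claim holds because $\theta_{a^*}\theta_a=-\theta_a\theta_{a^*}$. For the second, let $b\ne a$. For a merge, $\theta_b\theta_{b^*}=\theta_a\theta_{a^*}$ in $S$. For a split, the $B$-smoothing joins $b$ to $a^*$ and $b^*$ to $a$, head to head. Hence in $S'$ we have $\theta_b\theta_{b^*}=-\theta_a\theta_{a^*}$ and $x_b+x_{b^*}=-(x_a+x_{a^*})$, and the two signs cancel.
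\end{proof}

\subsection{The Faces Anticommute}

Let $E$ be a finite set. Consider the Clifford algebra over $\Q$ on generators $e_h,g_h$ ($h\in E$), which anticommute pairwise and have square $1$. Put $\tau_{hk}=e_h-e_k$. For distinct $h,k,l$,
\begin{equation}\label{eq:tau}
\tau_{hk}^2=2,\qquad \tau_{hl}\,\tau_{kh}=-\tau_{kh}\,\tau_{kl}.
\end{equation}
To a nonempty word $W=h_1\cdots h_n$ in distinct letters of $E$, assign
$$[W]=g_{h_1}\,\tau_{h_2h_1}\,g_{h_2}\,\tau_{h_3h_2}\cdots\tau_{h_nh_{n-1}}\,g_{h_n}.$$
This is a product of $2n-1$ invertible vectors. So $[W]$ is invertible, and $[W][W']=-[W'][W]$ when $W$ and $W'$ have no common letter.

Let $W$ and $W'$ be two such disjoint words, with first letters $h=h_1$ and $l$. Move $\tau_{hl}$ to the right through $[W]$ using \eqref{eq:tau}. Each of the $2n-1$ factors contributes a minus sign, and each factor $\tau_{h_{i+1}h_i}$ changes the index $h_i$ to $h_{i+1}$. Thus $\tau_{hl}[W]=[W]\tau_{lh_n}$, and so
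\begin{equation}\label{eq:key}
\tau_{hl}\,[W]\,[W']=[WW'].
\end{equation}
Exchanging $W$ and $W'$ changes the left side by two signs. Therefore $[WW']=[W'W]$, and the bracket depends only on the cyclic word.

\begin{lem}\label{lem:face}
If $a$ and $b$ point into different crossings, both $A$-smoothed in $S$, then $\partial_a\partial_b+\partial_b\partial_a=0$ on $\CC(S)$.
\end{lem}

\begin{proof}
The map in question preserves the $q$-degree, so its matrix entries in monomial bases are integer multiples of powers of $t$. We may therefore set $t=1$ and work over $\Q$. Then
$$1=\sum_E\delta_E,\qquad \delta_E=\prod_{h\in E}\frac{1+x_h}{2},$$
where $E$ runs over all choices of one dart on each edge. We have $x_h\delta_E=\delta_E$ for $h\in E$. Hence $\delta_E$ is nonzero in the ring of a state exactly when $E$ orients all its circles coherently, and in that case it spans a one-dimensional ideal.

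By $R$-linearity, both composites vanish on $\delta_E\CC(S)$ unless $E$ is coherent for the first and last states of the face. Suppose that it is. Then $E$ is coherent for both smoothings at both crossings, and so for all four states. In particular it contains an opposite pair of incoming darts at each of the two crossings. By Lemma~\ref{lem:mark}, changing the dart at a crossing multiplies both composites by the same sign, so we may assume $a,a^*,b,b^*\in E$.

Read each circle, against its direction, as a cyclic word in $E$. For each of the four states $S'$, embed the line $\delta_E\CC(S')$ in the Clifford algebra by
$$\delta_E\,\theta_{c_1}\cdots\theta_{c_n}\longmapsto[c_1]\cdots[c_n].$$
Resmoothing at $a$ exchanges the darts that follow $a$ and $a^*$ along the circles. So it either merges circles $aU$ and $a^*V$ into $aUa^*V$, or does the reverse. By \eqref{eq:key} and \eqref{eq:tau},
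$$\tau_{aa^*}[aU][a^*V]=[aUa^*V],\qquad \tau_{aa^*}[aUa^*V]=2\,[aU][a^*V].$$
Since $(x_a+x_{a^*})\delta_E=2\delta_E$, these are exactly the formulas \eqref{eq:edge}. Thus $\partial_a$ is left multiplication by $e_a-e_{a^*}$, and likewise $\partial_b$ is left multiplication by $e_b-e_{b^*}$. The four darts are distinct, so these two vectors anticommute.
\end{proof}

\begin{ex}
The troublesome face in virtual Khovanov homology has a split and a merge along one route, and two single-cycle maps along the other. A coherent resmoothing always merges or splits, so no $E$ is coherent on this face, and both routes give zero.
\end{ex}

\subsection{The Bracket Complex}

By Lemma~\ref{lem:mark}, each arc $\alpha$ of the $A$-smoothing at a crossing $v$ determines a map $\partial_\alpha$, and the other arc $\alpha^*$ determines $-\partial_\alpha$. Let $O_v$ be the infinite cyclic group generated by $\alpha$ and $\alpha^*$ with the relation $\alpha^*=-\alpha$. Then $\partial_\alpha\otimes\alpha$ depends only on $v$.

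\begin{defn}\label{def:complex}
The \emph{bracket complex over $\Z[t]$} of an unoriented diagram $D$ is
$$\CC(D)=\bigoplus_S\ \CC(S)\otimes\bigotimes_{v\ B\text{-smoothed in }S}O_v,$$
where the tensor product is the ordinary unordered one, without signs. On the summand of $S$, the differential is the sum of the maps $\partial_\alpha\otimes\alpha$ over the $A$-smoothed crossings.
\end{defn}

To compute, \emph{mark} one arc $\alpha$ at each crossing $v$ and write $\partial_v=\partial_\alpha$. Any marking identifies $\CC(D)$ with $\bigoplus_S\CC(S)$, with differential $\sum_v\partial_v$. Lemma~\ref{lem:face} shows that this is a complex.

We now recall the complex of \cite[\S5]{BKM}. Its generators are states with each circle labeled $1$ or $x$. A PD notation orients $D$, orders the circles of each state, and gives each circle a base point. Each oriented crossing is given a first arc in each smoothing, and a source-sink direction, in which one opposite pair of ends points in and the other points out. Away from the crossings the edges keep the direction of the link. A cut point is placed wherever the two directions disagree.

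An edge map carries the labels from the base points to the crossing, negating $x$ at each cut point. It moves the circles involved to the front, first arc first, with the sign of that permutation. It then applies multiplication or comultiplication, and restores the order and the base points by the same rules. Single-cycle maps are zero. The Lee bracket complex is built in the same way from Lee's algebra.

\begin{thm}\label{thm:PD}
The complex $\CC(D)$ is determined by the unoriented diagram $D$ with no choices. For every PD notation of $D$, its specializations at $t=0$ and $t=1$ are isomorphic to the bracket complex and the Lee bracket complex of \cite{BKM}.
\end{thm}

\begin{proof}
The first statement is clear from Definition~\ref{def:complex}. At each crossing the two first arcs share exactly one end. Let $a$ be the dart into that end, and mark its arc. In the convention of \cite{Man}, the strands point upward, the left or upper arc is first, and the source-sink direction reverses the two left ends. So $a$ is the upper left dart, and it agrees with the source-sink direction. (Remark~\ref{rem:conv} covers every other convention.)

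Let $c_1,\dots,c_n$ be the ordered circles of a state, and let $h_i$ be the dart giving the direction at the base point of $c_i$. Send the generator with labels $x^{\epsilon_1},\dots,x^{\epsilon_n}$ to
$$x_{h_1}^{\epsilon_1}\cdots x_{h_n}^{\epsilon_n}\,\theta_{c_1}\cdots\theta_{c_n}.$$
This is a bijection of bases which preserves both degrees. The direction along a circle reverses exactly at the cut points, so the transport rule becomes the relation $x_{\bar h}=-x_h$. At the crossing, a label $x$ on the first or second arc becomes $x_a$ or $x_{a^*}$ respectively. The permutation signs become the anticommutation of the $\theta_c$. Finally, the comultiplication
$$\Delta(1)=1\otimes x+x\otimes1,\qquad \Delta(x)=x\otimes x+t\,(1\otimes1)$$
is multiplication by $x_a+x_{a^*}$. So the edge maps become \eqref{eq:edge}.
\end{proof}

\begin{rem}\label{rem:conv}
If a convention makes $a$ oppose the source-sink direction at every crossing, use $\bar h_i$ in place of $h_i$. The only other possibility is that $a$ opposes it at the crossings of just one sign. This negates the splits, but not the merges, at those crossings. Such a convention does not define a complex: for the two-crossing diagram of the two-component unlink, the two composites $\pm2x$ would add instead of cancelling.
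\end{rem}

\section{Unoriented Khovanov Homology}\label{sec:inv}

A classical Reidemeister move takes place in a disk. Fix a marking of the crossings outside it. For a crossingless tangle $T$, let $\CC(T)$ be the complex of the diagram with $T$ in the disk. We identify the oriented circles of isotopic tangles through their parts outside the disk. The formulas \eqref{eq:edge} involve only the oriented circles through $a$ and $a^*$, so an edge map does not change when its marked site is moved by an isotopy of the disk fixing the boundary.

Suppose that $T$ consists of a tangle $T_0$ and one small circle $c$. Then
$$\CC(T)=\CC^1\oplus\CC^x,\qquad \CC^1=\theta_c\,\CC(T_0),\qquad \CC^x=x_a\theta_c\,\CC(T_0),$$
for any dart $a$ of $c$. Multiplication on the right by $\theta_c$ and by $x_a\theta_c$ gives isomorphisms of complexes $\CC(T_0)\{1\}\cong\CC^1$ and $\CC(T_0)\{-1\}\cong\CC^x$. For $z\in\CC(T_0)$, the formulas \eqref{eq:edge} give
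\begin{align}
\partial_a(\theta_cz)&=z &&\text{if $\partial_a$ merges $c$ into $T_0$,}\label{eq:merge}\\
\partial_az&\equiv x_a\theta_cz \pmod{\CC^1} &&\text{if $\partial_a$ splits $c$ off $T_0$.}\label{eq:split}
\end{align}
So, for any marking, such a merge restricts to an isomorphism on $\CC^1$, and such a split induces an isomorphism onto $\CC^x$.

The cone of an isomorphism is acyclic. A quasi-isomorphism between bounded complexes of graded free $\Z[t]$-modules is a homotopy equivalence. We may therefore \emph{cancel} a cone of either kind whenever it occurs as a subcomplex or a quotient. Let $\widetilde{\CC}(D)$ be $\CC(D)$ shifted as in \eqref{eq:shift}.

\begin{thm}\label{thm:main}
The bigraded group $\widetilde{Kh}(D)$ depends, up to isomorphism, only on the unoriented virtual link represented by $D$. More precisely, the graded homotopy type of $\widetilde{\CC}(D)$ over $\Z[t]$ is an invariant of that link.
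\end{thm}

\begin{proof}
The second statement implies the first, with any coefficients and for any PD notation, by setting $t=0$ and applying Theorem~\ref{thm:PD}. The virtual and mixed moves change neither the edges nor the way the smoothings join them, so they do not change $\widetilde{\CC}(D)$. For the classical moves, subscripts record the smoothings in the disk, and $D'$ is the diagram after the move.

\medskip
\noindent\textbf{The first move:} Let the move remove a curl from $D$. If the curl is positive, its $A$-smoothing has a small circle. Cancelling the subcomplex $\CC_A^1\to\CC_B$ leaves $\CC_A^x\cong\CC(D')\{-1\}$. The extra positive self-crossing of $D$ contributes $\{1\}$ to \eqref{eq:shift}.

If the curl is negative, its $B$-smoothing has a small circle. Cancelling the quotient $\CC_A\to\CC_B^x$ leaves $\CC_B^1\cong\CC(D')[1]\{2\}$. The extra negative self-crossing contributes $[-1]\{-2\}$.

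\medskip
\noindent\textbf{The second move:} Let the move remove two crossings. Number them so that the smoothing $AB$ is $D'$ and $BA$ has a small circle. Cancel the subcomplex $\CC_{BA}^1\to\CC_{BB}$, and then the quotient $\CC_{AA}\to\CC_{BA}^x$. This leaves $\CC_{AB}\cong\CC(D')[1]\{1\}$. The two crossings either both join different components or are self-crossings of opposite signs. In both cases they contribute $[-1]\{-1\}$ to \eqref{eq:shift}.

\medskip
\noindent\textbf{The third move:} This move preserves $s_+$, $s_-$ and $m$. Let $\sigma_1,\sigma_2$ be the three-strand braid generators whose $A$-smoothings are the trivial braid $I$, and let $U_1,U_2$ be their $B$-smoothings. After turning the disk so that the strand of middle height has the two middle endpoints, the move is $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ or the same relation between the inverses of these braids. The latter follows from the former and the second move.

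Let the disk contain $\sigma_i\sigma_j\sigma_i$, where $\{i,j\}=\{1,2\}$. We reduce its complex to one that is symmetric in $i$ and $j$. Number the crossings $1,2,3$ in order, and mark the left arc at each. The eight smoothings are
$$
\begin{array}{c|c|c|c|c|c}
AAA & BAA,\ AAB,\ BBB & ABA & BBA & ABB & BAB\\ \hline
I & U_i & U_j & U_iU_j & U_jU_i & U_i\sqcup c
\end{array}
$$
First cancel the subcomplex $\CC_{BAB}^1\to\CC_{BBB}$.

One edge of $c$ joins crossing 1 directly to crossing 3. Let $h$ be its dart into crossing 3, so that $\bar h$ points into crossing 1. This edge meets both crossings on the left, or both on the right. Hence $(\partial_3,\partial_1)=\pm(\partial_h,\partial_{\bar h})$, with a common sign. By \eqref{eq:split} and $x_{\bar h}=-x_h$, the differential $\CC_{BAA}\oplus\CC_{AAB}\to\CC_{BAB}^x$ is
$$(z,z')\longmapsto\pm\,x_h\theta_c\,(z-z').$$
It is onto, and its kernel is the diagonal $K\cong\CC(U_i)$. On $\CC_{AAA}$, the maps $\partial_1$ and $\partial_3$ are the same marked resmoothing $I\to U_i$, so together they land in $K$. We may therefore cancel the quotient complex $(\CC_{BAA}\oplus\CC_{AAB})/K\to\CC_{BAB}^x$.

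What remains consists of $\CC_{AAA}$, $K$, $\CC_{ABA}$, $\CC_{BBA}$ and $\CC_{ABB}$. It is the total complex of
$$\CC(I)\longrightarrow\big(\CC(U_i)\oplus\CC(U_j)\big)\{1\}\longrightarrow\big(\CC(U_iU_j)\oplus\CC(U_jU_i)\big)\{2\}.$$
The two maps out of $K$ are $\partial_2$, and the two out of $\CC_{ABA}$ are $\partial_1$ and $\partial_3$. So each of the six maps is the resmoothing that inserts the missing letter, with the left arc marked. This description is symmetric in $i$ and $j$, and so both sides of the move reduce to the same complex.
\end{proof}

\section{Lee Homology of Unoriented Links}

The \emph{unoriented Lee homology} of \cite[\S7]{BKM} is the homology of the Lee bracket complex, shifted as in \eqref{eq:shift} and filtered by $q$-degree. By Theorem~\ref{thm:PD}, this complex is $\widetilde{\CC}(D)$ at $t=1$. A $\Z[t]$-linear map of $q$-degree zero specializes at $t=1$ to a map that does not lower the $q$-degree. So the equivalences and homotopies of Theorem~\ref{thm:main} specialize to filtered ones, which proves the following.

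\begin{thm}\label{thm:lee}
Unoriented Lee homology, with its filtration, is an invariant of unoriented virtual links.
\end{thm}

\section{Future Aims}

We have proved invariance only up to homotopy equivalence. Since $\CC(D)$ involves no choices, and \eqref{eq:edge} assigns a map to every marked saddle, the complex may be a convenient setting for the unoriented cobordisms proposed in \cite{BKM}. We have not examined the movie moves.

\end{document}
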